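\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Path-dependent Martingale Problems:\\ the Markov Property by Restarting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We give a short proof of the theorem of Barrasso and Russo that
the solutions of a well-posed path-dependent martingale problem, or of a
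well-posed path-dependent SDE with jumps, form a path-dependent canonical class.
By optional stopping, a solution restarted at a stopping time is still a
solution. By uniqueness, it has not changed. If the restart takes place only on
a given event, this identity is the Markov property. No regular conditional
probability has to be constructed. The proof also gives the strong Markov
property and the progressive measurability of the class, without boundedness or
continuity of the coefficients of the SDE.

\bigskip
{\bf MSC 2010} Classification. 60H10; 60G44; 60J35; 60J75.

\section{Introduction}

Suppose that an equation with memory has exactly one solution in law
$\PP^{s,\eta}$ for every starting time $s$ and every past $\eta$. One expects
that $\PP^{s,\eta}$ depends measurably on $\eta$, and that conditioning it at a
later time $t$ gives $\PP^{t,\omega}$, where $\omega$ is the path observed so
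far. Barrasso and Russo \cite{BR} call such a family a \textit{path-dependent
canonical class}. Their main theorem (Theorem 6.7, with its abstract form
Proposition 5.12) confirms this expectation, even when one conditions on the
right-continuous filtration. Our purpose is to prove both statements by a simpler
argument.

The usual method goes back to Stroock and Varadhan \cite[Chapter 6]{SV}. One
disintegrates a solution at time $t$, shows that almost every conditional law
solves the problem started at $t$, and invokes uniqueness there. The middle step
requires discarding a null set for each of countably many test variables and then
recovering the remaining tests by approximation. This is the route of \cite{BR},
of \cite[Theorem 21.11]{Ka} and of \cite{GH}. Theorem 4.4.2 of \cite{EK} uses a
change of measure instead, but it assumes uniqueness for all initial laws, and
not just for deterministic initial conditions.

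We use uniqueness at the \textit{original} starting point. Let $G$ be an event
known at time $t$. Run $\PP^{s,\eta}$; on $G$, replace the future by a sample of
$\PP^{t,\omega}$; outside $G$, do nothing. The resulting law
\begin{equation}\label{Eidea}
A\longmapsto \int_G\PP^{t,\omega}(A)\,\PP^{s,\eta}(d\omega)
+\PP^{s,\eta}(A\setminus G)
\end{equation}
solves the problem started in $(s,\eta)$, so it equals $\PP^{s,\eta}$. Cancelling
the last term leaves the definition of the required conditional probability.
Neither disintegration nor countability enters this step.

The ingredients are classical. Concatenation of solutions at a stopping time is
Theorem 6.1.2 of \cite{SV}. It is used to prove local uniqueness in
\cite[Theorem III.2.40]{JS}, and is paired with stability under conditioning in
the control literature \cite{ET,NN}. Setting a stopping time equal to $+\infty$
outside an event is also a standard device. Our point is that together they make
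the conditioning step unnecessary; we do not know of an earlier proof of the
theorem along these lines. For measurability we use the same descriptive set
theory as \cite{BR} and its predecessors (\cite[Exercise 6.7.4]{SV},
\cite[Theorem 4.4.6]{EK}, \cite{BKR}), in the form of the Borel graph theorem. As
in \cite{ET}, the starting time and path are treated as coordinates of the graph.
This gives progressive measurability at once, whereas
\cite[Proposition 6.13]{BR} deduces it from tightness and weak continuity, for
bounded continuous coefficients. We make no claim about weak continuity.

Section \ref{SPre} states the general facts that we use and Section \ref{SClass}
recalls the notion of canonical class. Section \ref{SMP} contains the proof for
abstract martingale problems. Section \ref{SSDE} applies it to SDEs through the
classical martingale characterization of weak solutions. The proof of Theorem 6.7
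in \cite{BR} treats the test processes as bounded on bounded intervals, which its
hypotheses do not guarantee. We therefore include a localization, so as to reach
the theorem as stated. No result of \cite{BR} is used.

\section{Preliminaries}\label{SPre}

\begin{notation}
Let $E$ be a Polish space and $\Omega:=\mathbb{D}(\R_+,E)$ the Polish space of
cadlag paths, with canonical process $X$ and Borel $\sigma$-field
$\F=\sigma(X_r\,|\,r\geq0)$. The filtrations $\FF^o$ and $\FF$ are given by
$\F^o_t:=\sigma(X_r\,|\,r\leq t)$ and $\F_t:=\bigcap_{u>t}\F^o_u$. We write
$\omega^t:=\omega(\cdot\wedge t)$ and $X^t(\omega):=\omega^t$. The Polish space
of probability measures on $\Omega$ is denoted by $\mathcal{P}(\Omega)$.
\end{notation}

\begin{remark}\label{Rbasic}
\begin{enumerate}
\item The map $X^t$ generates $\F^o_t$. Hence, if $\PP(X^t=\omega^t)=1$, every
$\F^o_t$-measurable variable $Z$ is $\PP$-a.s.\ equal to the constant
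$Z(\omega)$.
\item The map $(t,\omega)\mapsto\omega^t$ is $\FF^o$-progressively measurable,
since each of its coordinates is a right-continuous adapted process.
\item (Optional stopping, \cite[Chapter 2, Theorem 2.13 and Remark 2.14]{EK}.) If
$M$ is a cadlag $\FF^o$-martingale on $[s,+\infty[$ and $\tau$ is an
$\FF$-stopping time with values in $[s,+\infty]$, then $M$ and
$M_{\cdot\wedge\tau}$ are $\FF$-martingales on $[s,+\infty[$.
\end{enumerate}
\end{remark}

The next statements are Theorems 17.25 and 14.12 of \cite{Ke}. The first is a
monotone class argument and the second is due to Souslin.

\begin{theorem}\label{TBorel}
Let $S$ and $T$ be Polish spaces.
\begin{enumerate}
\item If $\phi:S\times\Omega\to\R$ is bounded and Borel, then
$(x,\PP)\mapsto\EE^{\PP}[\phi(x,\cdot)]$ is Borel on
$S\times\mathcal{P}(\Omega)$.
\item A map from $S$ to $T$ whose graph is Borel in $S\times T$ is Borel.
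\end{enumerate}
\end{theorem}

\section{Path-dependent canonical classes}\label{SClass}

The following notions are Definition 3.4 and Hypothesis 3.5 of \cite{BR}.

\begin{definition}\label{DClass}
A family $(\PP^{s,\eta})_{(s,\eta)\in\R_+\times\Omega}$ in $\mathcal{P}(\Omega)$
is a \textbf{path-dependent canonical class} if, for all $s\leq t$,
$\eta\in\Omega$ and $A\in\F$,
\begin{enumerate}
\item $\PP^{s,\eta}(X^s=\eta^s)=1$;
\item $\omega\mapsto\PP^{s,\omega}(A)$ is $\F^o_s$-measurable;
\item $\PP^{s,\eta}(A\,|\,\F^o_t)(\omega)=\PP^{t,\omega}(A)$ for
$\PP^{s,\eta}$-almost all $\omega$.
\end{enumerate}
It is \textbf{progressive} if each process $(t,\omega)\mapsto\PP^{t,\omega}(A)$
is $\FF^o$-progressively measurable.
\end{definition}

\begin{hypothesis}\label{HClass}
Item 3 above also holds with $\F_t$ in place of $\F^o_t$.
\end{hypothesis}

We shall prove more. Call the family \textbf{strong Markov} if, for all
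$(s,\eta)$, all $A\in\F$ and all finite $\FF$-stopping times $\tau\geq s$,
\begin{equation}\label{EStrong}
\PP^{s,\eta}(A\,|\,\F_\tau)(\omega)=\PP^{\tau(\omega),\omega}(A)
\quad\text{for $\PP^{s,\eta}$-almost all }\omega.
\end{equation}

\section{Path-dependent Martingale problems}\label{SMP}

Let $\chi$ be a countable set of real cadlag $\FF^o$-adapted processes, each of
them uniformly bounded on every interval $[0,T]$. Let $k$ be an
$\FF^o$-progressively measurable process with values in $[0,+\infty]$, and put
$K_{s,t}:=\int_s^tk_r\,dr$ for $s\leq t$.

\begin{definition}\label{DMP}
A probability $\PP\in\mathcal{P}(\Omega)$ \textbf{solves the martingale problem
$(\chi,k)$ starting in $(s,\eta)$} if
\begin{itemize}
\item[(a)] $\PP(X^s=\eta^s)=1$;
\item[(b)] $\PP(K_{s,t}<\infty)=1$ for all $t\geq s$;
\item[(c)] every $M\in\chi$ is a $(\PP,\FF^o)$-martingale on $[s,+\infty[$.
\end{itemize}
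The problem is \textbf{well-posed} if it has exactly one solution $\PP^{s,\eta}$
for every $(s,\eta)\in\R_+\times\Omega$.
\end{definition}

For $k=0$, condition (b) is empty and this is the martingale problem of
\cite{BR}. The next theorem thus contains Proposition 5.12 of that paper. A
general $k$ is needed only for SDEs with unbounded coefficients.

\begin{theorem}\label{TMP}
If the martingale problem $(\chi,k)$ is well-posed, its solutions form a
progressive, strong Markov, path-dependent canonical class verifying Hypothesis
\ref{HClass}.
\end{theorem}

We assume well-posedness in the rest of this section. The proof rests on two
propositions.

\begin{proposition}\label{PMeas}
For every $A\in\F$, the process $(s,\eta)\mapsto\PP^{s,\eta}(A)$ is
$\FF^o$-progressively measurable.
\end{proposition}

\begin{proof}
Let $\Pi$ be a countable $\pi$-system which contains $\Omega$ and generates $\F$.
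Then $\PP=\PP^{s,\eta}$ if and only if
\begin{gather*}
\PP(X^s=\eta^s)=1,\qquad \PP(K_{s,s+n}<\infty)=1,\\
\EE^{\PP}\big[(M_{s+v}-M_{s+u})\,\one_B(X^{s+u})\big]=0,
\end{gather*}
for all $n\in\N$, $M\in\chi$, $B\in\Pi$ and all rationals $0\leq u\leq v$.
Indeed, the events $\{X^t\in B\}$ form a $\pi$-system generating $\F^o_t$, so the
last equations say that $M$ is a martingale along $s+\Q_+$. This is equivalent to
(c), by right-continuity and bounded convergence.

Each of these countably many conditions is Borel in $(s,\eta,\PP)$, by item 1 of
Theorem \ref{TBorel} applied with $s$ in bounded intervals. So the map
$(s,\eta)\mapsto\PP^{s,\eta}$ has a Borel graph, and is Borel by item 2. Finally
$\PP^{s,\eta}=\PP^{s,\eta^s}$, and $(s,\eta)\mapsto(s,\eta^s)$ is progressively
measurable.
\end{proof}

We set $\PP^{\infty,\omega}:=\delta_\omega$, so that restarting at time $+\infty$
means doing nothing.

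\begin{proposition}\label{PRestart}
Let $(s,\eta)\in\R_+\times\Omega$ and let $\tau$ be an $\FF$-stopping time with
values in $[s,+\infty]$. Then
\begin{equation}\label{ERestart}
\PP^{s,\eta}(A)=\int_\Omega\PP^{\tau(\omega),\omega}(A)\,\PP^{s,\eta}(d\omega),
\qquad A\in\F.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{PMeas}, the right-hand side defines a probability
$\widetilde\PP$. By uniqueness, it suffices to check (a), (b) and (c) for
$\widetilde\PP$. Recall that under $\PP^{r,\omega}$, where $r\in[s,+\infty]$, any
variable determined by the path up to time $r$ is a.s.\ equal to its value at
$\omega$.

(a) If $\omega^s=\eta^s$, then $X^s=\eta^s$ holds $\PP^{r,\omega}$-a.s.

(b) If $K_{s,t}(\omega)<\infty$, then
$K_{s,t}=K_{s,t\wedge r}(\omega)+K_{t\wedge r,t}<\infty$ holds
$\PP^{r,\omega}$-a.s.

\noindent In both cases the premise holds for $\PP^{s,\eta}$-almost all $\omega$,
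and we take $r=\tau(\omega)$ and integrate.

(c) Let $M\in\chi$, $s\leq u\leq v$ and $H\in\F^o_u$. For all $r$ and $\omega$,
\begin{equation}\label{EKey}
\EE^{r,\omega}\big[\one_H(M_v-M_u)\big]
=\one_H(\omega)\,(M_{v\wedge r}-M_{u\wedge r})(\omega).
\end{equation}
Indeed, under $\PP^{r,\omega}$ the process $M$ is deterministic up to time $r$
and a martingale afterwards, so that $\EE^{r,\omega}[M_t]=M_{t\wedge r}(\omega)$
for every $t$. This proves \eqref{EKey} when $r>u$, because $\one_H$ is then
a.s.\ constant. When $r\leq u$, both sides vanish. Taking $r=\tau(\omega)$ and
integrating, we get
\[
\EE^{\widetilde\PP}\big[\one_H(M_v-M_u)\big]
=\EE^{s,\eta}\big[\one_H(M_{v\wedge\tau}-M_{u\wedge\tau})\big]=0
\]
by optional stopping.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMP}]
Item 1 of Definition \ref{DClass} is (a). Item 2 and progressivity follow from
Proposition \ref{PMeas}. Let $\tau\geq s$ be a finite $\FF$-stopping time and let
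$G\in\F_\tau$. Apply \eqref{ERestart} to the stopping time equal to $\tau$ on $G$
and to $+\infty$ elsewhere, and subtract $\PP^{s,\eta}(A\setminus G)$ from both
sides:
\[
\PP^{s,\eta}(A\cap G)=\int_G\PP^{\tau(\omega),\omega}(A)\,\PP^{s,\eta}(d\omega).
\]
The integrand is $\F_\tau$-measurable by progressivity, so this is
\eqref{EStrong}. The case $\tau=t$ is Hypothesis \ref{HClass}. It implies item 3,
because $\omega\mapsto\PP^{t,\omega}(A)$ is $\F^o_t$-measurable.
\end{proof}

\section{Weak solutions of path-dependent SDEs}\label{SSDE}

Now $E=\R^m$, and $F$ is a finite positive measure on $\R^m$ with $F(\{0\})=0$.
The coefficients are two $\FF^o$-predictable processes $\beta$ and $\sigma$, with
values in $\R^m$ and in the $m\times m$ matrices, and a function
$w:\R_+\times\Omega\times\R^m\to\R^m$, measurable for the product of the
$\FF^o$-predictable $\sigma$-field and the Borel $\sigma$-field of $\R^m$. We
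write $w_r(y):=w(r,\cdot,y)$ and choose
\[
k_r:=\|\beta_r\|+\|\sigma_r\|^2
+\int_{\R^m}\big(\|w_r(y)\|+\|w_r(y)\|^2\big)F(dy).
\]

\begin{definition}
A \textbf{weak solution starting in $(s,\eta)$} is the law of a cadlag adapted
process $Y$ with the following properties. It is defined on a stochastic basis
satisfying the usual conditions, which carries an $m$-dimensional Brownian motion
$W$ and a Poisson measure $p$ of intensity $dr\otimes F(dy)$, both relative to
its filtration. Almost surely, $Y^s=\eta^s$ and, for all $t\geq s$,
$K_{s,t}(Y)<\infty$ and
\begin{align*}
Y_t=\eta(s)&+\int_s^t\beta_r(Y)\,dr+\int_s^t\sigma_r(Y)\,dW_r\\
&+\int_{]s,t]\times\R^m}w(r,Y,y)\,\big(p(dr,dy)-dr\,F(dy)\big).
\end{align*}
\end{definition}

This is Definition 6.2 of \cite{BR}, and the following result contains their
Theorem 6.7.

\begin{theorem}\label{TSDE}
If there is exactly one weak solution $\PP^{s,\eta}$ for each
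$(s,\eta)\in\R_+\times\Omega$, then these laws form a progressive, strong Markov,
path-dependent canonical class verifying Hypothesis \ref{HClass}.
\end{theorem}

All that remains is to write the SDE as a problem $(\chi,k)$.

\begin{notation}
For $\theta\in\R^m$, let $\psi_r(\theta):=0$ if $k_r=\infty$, and otherwise
\[
\psi_r(\theta):=i\theta\cdot\beta_r-\tfrac12\|\sigma_r^{\top}\theta\|^2
+\int_{\R^m}\big(e^{i\theta\cdot w_r(y)}-1-i\theta\cdot w_r(y)\big)F(dy).
\]
It is continuous in $\theta$, and $|\psi_r(\theta)|\leq c_\theta k_r$ with
$c_\theta:=\|\theta\|+\|\theta\|^2$. Whenever $K_{s,t}<\infty$, we put
\[
L^\theta_{s,t}:=e^{i\theta\cdot X_t}-e^{i\theta\cdot X_s}
-\int_s^te^{i\theta\cdot X_r}\psi_r(\theta)\,dr.
\]
Local martingales refer to the usual augmentation of $\FF$.
\end{notation}

We recall the classical characterization of weak solutions, which is also the
starting point in \cite{BR}.

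\begin{theorem}[{\cite[Theorem 14.80]{J}, \cite[Theorem II.2.42]{JS}}]
\label{TJacod}
A probability $\PP$ is a weak solution starting in $(s,\eta)$ if and only if it
satisfies (a) and (b) of Definition \ref{DMP} and, for every $\theta\in\R^m$,
$L^\theta_{s,\cdot}$ is a $\PP$-local martingale on $[s,+\infty[$.
\end{theorem}

The first reference identifies weak solutions with the laws of semimartingales
having the prescribed characteristics, and the second expresses the latter
property through exponentials. Both start at time $0$ and are applied here to
$X_{s+\cdot}$, with the past $\eta$ frozen in the coefficients. Both truncate the
jumps, which amounts to replacing $\beta_r$ by
$\beta_r-\int w_r(y)\one_{\{\|w_r(y)\|>1\}}F(dy)$; condition (b) allows this.

To obtain bounded test processes, we set, for $q\in\R_+$ and $n\in\N$,
\[
\rho_{q,n}:=\inf\{t\geq q: K_{q,t}>n\},\qquad
N^{\theta,q,n}_t:=L^\theta_{q,(t\vee q)\wedge\rho_{q,n}},\quad t\geq0.
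\]
By monotone convergence, $\{\rho_{q,n}<u\}=\{K_{q,u}>n\}\in\F^o_u$ for $u\geq q$.
So $\rho_{q,n}$ is an $\FF$-stopping time and, for $t\geq q$, the variable
$t\wedge\rho_{q,n}$ is $\F^o_t$-measurable and $K_{q,t\wedge\rho_{q,n}}\leq n$.
Hence $N^{\theta,q,n}$ is defined on all of $\Omega$, cadlag, $\FF^o$-adapted and
bounded by $2+c_\theta n$. Let $\chi$ be the countable set of the real and
imaginary parts of these processes for $\theta\in\Q^m$, $q\in\Q_+$ and $n\in\N$.

\begin{lemma}\label{LLoc}
The weak solutions starting in $(s,\eta)$ are exactly the solutions of the
martingale problem $(\chi,k)$ starting in $(s,\eta)$.
\end{lemma}

\begin{proof}
Let $\PP$ satisfy (a) and (b). For $s\leq r\leq t$ and any $q\in\R_+$, the
additivity of $L^\theta$ gives, a.s.,
\[
N^{\theta,q,n}_t-N^{\theta,q,n}_r
=L^\theta_{r,\,t\wedge(\rho_{q,n}\vee r)}-L^\theta_{r,\,t\wedge(q\vee r)}.
\]
Since a bounded local martingale is a martingale, we deduce:
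\begin{itemize}
\item[$(*)$] if $L^\theta_{r,\cdot}$ is a local martingale on $[r,+\infty[$, then
all the $N^{\theta,q,n}$, $q\in\R_+$, $n\in\N$, are martingales on $[r,+\infty[$.
\end{itemize}
If $\PP$ is a weak solution, Theorem \ref{TJacod} and $(*)$ with $r=s$ give (c).

Conversely, assume (c). By (b), for every $r\geq s$ the times $\rho_{r,n}$
increase a.s.\ to $+\infty$. So for $\theta\in\Q^m$ and rational $r>s$, the
process $L^\theta_{r,\cdot}$ is a local martingale, and by $(*)$ each
$N^{\theta,s,n}$ is a martingale on $[r,+\infty[$. Let $r$ decrease to $s$, and
then approximate any $\theta\in\R^m$ by rational vectors. By dominated
convergence, $N^{\theta,s,n}$ is a martingale on $[s,+\infty[$ for all $\theta$
and $n$. Thus every $L^\theta_{s,\cdot}$ is a local martingale, and Theorem
\ref{TJacod} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TSDE}]
By Lemma \ref{LLoc} the problem $(\chi,k)$ is well-posed, with solutions
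$\PP^{s,\eta}$. We conclude by Theorem \ref{TMP}.
\end{proof}

\begin{remark}
Condition (b) cannot be absorbed into $\chi$. Take $m=1$, $\sigma=w=0$ and
$g(r):=r\sin(1/r)$, $g(0):=0$. Let $D\in\F_0$ be the set of paths which are
constant on no interval $[0,\varepsilon]$, and let $\beta_r:=g'(r)\one_D$ for
$r>0$, $\beta_0:=0$. For $s>0$ the past decides whether $D$ occurs, so the
solution is unique, and $\PP^{s,g}=\delta_g$. For $s=0$, (b) rules out $D$,
because $g$ has infinite variation near $0$; the only solution is then the
constant path. Thus the SDE is well-posed. However, a right-continuous process
which is a $\delta_g$-martingale after every time $s>0$ is also one after time
$0$. So any problem $(\chi,0)$ solved by this family has the second solution
$\delta_g$ starting in $(0,g)$, and is not well-posed.
\end{remark}

\end{document}
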